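\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ceff}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{A characterization of continuous symmetry breaking for plane rotor chains with monotone couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the plane rotor (XY) model on $\Z$ with a non-increasing summable coupling $J$. We prove that its critical inverse temperature is comparable, with absolute constants, to
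$\sum_{n\ge1}\big(\sum_{r\ge1}J(r)\min\{r,n\}^2\big)^{-1}$.
In particular, the rotation symmetry is broken at low temperature if and only if the random walk with jump rates $J$ is transient, so the Mermin--Wagner theorem has an exact converse in this class. We assume neither reflection positivity nor any scaling property. For $J(n)=n^{-\alpha}$ we obtain $\beta_c\asymp(\alpha-1)/(2-\alpha)$ uniformly in $1<\alpha<2$. The main tool is a correlation inequality, valid on every finite network, which bounds the free energy of a twist from below by an effective conductance.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether a continuous symmetry can be broken at positive temperature is a basic question of statistical mechanics. Mermin and Wagner \cite{MW,Mermin} showed that short-range interactions cannot break it in dimensions one and two. Their argument was later given its natural general form \cite{FP,BPK,ISV}. For a ferromagnet on $\Z$ with coupling $J$, there is no spontaneous magnetization if
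\begin{equation}\label{e:recurrent}
\int_0^\pi\frac{\mathrm dp}{\sum_{n\ge1}J(n)(1-\cos np)}=\infty,
\end{equation}
that is, if the symmetric random walk with jump rates $J$ is recurrent.

This paper is about the converse. Does transience of the walk force long-range order at low temperature? If it does, can the critical temperature be read off from $J$? We answer both questions for two-component spins on $\Z$ with an arbitrary non-increasing coupling. This is the class of couplings for which Dyson \cite{Dyson} studied the existence of one-dimensional phase transitions.

Two earlier methods come closest. Kunz and Pfister \cite{KP} used Ginibre's inequality to compare plane rotor models with Dyson's hierarchical model, an approach which covers $J(n)=n^{-\alpha}$ for $1<\alpha<2$. A hierarchical comparison discards the stiffness that short bonds supply at long distances, and so it cannot reach the threshold \eqref{e:recurrent} in general. Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}, extending the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS}, proved the converse of \eqref{e:recurrent} for reflection positive couplings, such as completely monotone ones. By Ginibre's inequality, this also covers plane rotors whose coupling dominates a transient reflection positive one. More recently, Garban and Spencer \cite{GS} proved symmetry breaking without reflection positivity in dimensions $d\ge3$.

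Our results can be summarized as follows.
\begin{itemize}
\item For every non-increasing summable $J$, there is a phase transition if and only if \eqref{e:recurrent} fails. This includes couplings that dominate no transient completely monotone coupling (Example \ref{ex:steps}).
\item The critical inverse temperature is within absolute constant factors of the integral in \eqref{e:recurrent}.
\item For $J(n)=n^{-\alpha}$, the critical temperature vanishes linearly as $\alpha\uparrow2$, as predicted by Kosterlitz \cite{Kos}.
\end{itemize}

The last two statements need a negative result as well. When the integral in \eqref{e:recurrent} is finite but much larger than $\beta$, the usual Mermin--Wagner estimate shows that the magnetization is small. We show that it is zero.

\subsection{Setting and main results}

Throughout, $J:\{1,2,\dots\}\to[0,\infty)$ is non-increasing, with $J(1)>0$ and $\sum_nJ(n)<\infty$. Spins are unit complex numbers $\sigma_x=e^{i\theta_x}$, and $z\cdot z'=\re(z\bar z')$. For finite $\Lambda\subset\Z$, $\beta>0$ and $h\ge0$, let $\av{\cdot}_{\Lambda,\beta,h}$ be the probability measure with density proportional to
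\[
\exp\Big(\beta\sum_{x<y\text{ in }\Lambda}J(y-x)\,\sigma_x\cdot\sigma_y+h\sum_{x\in\Lambda}\cos\theta_x\Big)
\]
with respect to $\prod_x\mathrm d\theta_x$.

\begin{definition}[Spontaneous magnetization]
Set
\[
m(\beta,h):=\lim_{\Lambda\uparrow\Z}\av{\cos\theta_0}_{\Lambda,\beta,h},\qquad
m^*(\beta):=\lim_{h\downarrow0}m(\beta,h),\qquad
\beta_c:=\inf\{\beta:m^*(\beta)>0\},
\]
where $\inf\emptyset=\infty$. The limits exist by Theorem \ref{t:ginibre} below.
\end{definition}

The answer is expressed through the quantities
\begin{equation}\label{e:R}
\Psi(n):=\sum_{r\ge1}J(r)\min\{r,n\}^2,\qquad R=R(J):=\sum_{n\ge1}\frac1{\Psi(n)}\in(0,\infty].
\end{equation}
We write $X\lesssim Y$ if $X\le KY$ for an absolute constant $K$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The letter $K$ always denotes an absolute constant, whose value may change from line to line. In particular, no constant depends on $J$.

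\begin{theorem}\label{t:main}
For every non-increasing summable coupling $J$,
\[
\beta_c\asymp R(J)\qquad\text{and}\qquad 1-m^*(\beta)\asymp\min\Big\{1,\frac{R(J)}\beta\Big\}\quad\text{for all }\beta>0.
\]
In particular, $\beta_c<\infty$ if and only if $R(J)<\infty$.
\end{theorem}

\begin{corollary}\label{c:transient}
The integral in \eqref{e:recurrent} is comparable to $\beta_c$. Hence the chain has spontaneous magnetization at low temperature if and only if the random walk with jump rates $J$ is transient.
\end{corollary}

\begin{proof}
For $\ell\ge1$ and $0<p\le\pi$ we have $\sum_{r\le\ell}(1-\cos rp)\asymp\sum_{r\le\ell}\min\{1,r^2p^2\}$. Since $J$ is a non-negative combination of the functions $\ind\{r\le\ell\}$, the denominator in \eqref{e:recurrent} is comparable to $\Psi(n)/n^2$ when $\pi/(n+1)<p\le\pi/n$. So the integral is comparable to $R$.
\end{proof}

By Ginibre's inequality, the criterion extends to every coupling lying between two constant multiples of a non-increasing one. We do not settle the converse of \eqref{e:recurrent} for arbitrary non-monotone couplings, nor for spins with three or more components.

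\begin{example}
Let $J(n)=n^{-\alpha}$ with $1<\alpha<2$. Then $\Psi(n)\asymp n^{3-\alpha}/(\alpha-1)$, so
\[
\beta_c\asymp\frac{\alpha-1}{2-\alpha}.
\]
The upper bound also follows from \cite{FILS}. We know of no earlier proof of the lower bound as $\alpha\uparrow2$.
\end{example}

\begin{example}\label{ex:steps}
Let
\[
J(n)=\sum_{i\ge1}i^2\,2^i\,4^{-i^2}\,\ind\{n<2^{i^2+1}\}.
\]
In Section \ref{ss:example} we check that $R(J)<\infty$, so this chain has a phase transition. We also check that every log-convex coupling $\tilde J\le J$, and thus every completely monotone one, is recurrent.
\end{example}

\subsection{Outline of the proof}

We write $J$, up to a dilation, as a sum of flat kernels. At each dyadic scale, $\Psi$ is dominated either by the tail of $J$ or by its truncated second moment. A run of scales of the first kind is crossed by a hierarchical comparison. Along a run of the second kind, the chain behaves like an elastic wire whose stiffness may come from bonds of many different lengths. We cross such a run with the inequality of Section \ref{ss:twist}. In both cases, the loss of order is at most a constant times the corresponding part of the series $R/\beta$.

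For the negative result, we run a Mermin--Wagner argument one scale at a time. Disorder created at one scale weakens all longer bonds. This turns a multiplicative decay of the order parameter into an additive one.

\section{Correlation inequalities and block spins}

This section collects the classical inequalities that we use, and relates $m^*$ to block spins. By the \emph{rotor model} on a finite set $V$ with couplings $c_{xy}=c_{yx}\ge0$, we mean the measure with density proportional to $\exp(\sum_{\{x,y\}}c_{xy}\,\sigma_x\cdot\sigma_y)$. Fields $\sum_xh_x\cos\theta_x$ with $h_x\ge0$ are present only when we say so.

\begin{theorem}[Ginibre \cite{Gin}]\label{t:ginibre}
In a rotor model with fields, for every $a\in\Z^V$, the expectation $\av{\cos(\sum_xa_x\theta_x)}$ is non-negative and is non-decreasing in each $c_{xy}$ and each $h_x$.
\end{theorem}

The corresponding sines have mean zero. It follows that the weak limit
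\[
\av{\cdot}^+:=\lim_{h\downarrow0}\lim_{\Lambda\uparrow\Z}\av{\cdot}_{\Lambda,\beta,h}
\]
exists and is translation invariant, and that $\av{\sigma_0}^+=m^*(\beta)$.

\begin{theorem}[\cite{Monroe,Dunlop,Bri}]\label{t:gaussian}
In a rotor model without fields, for any vertices (not necessarily distinct),
\begin{align*}
\av{\cos\theta_x\cos\theta_y\sin\theta_u\sin\theta_v}&\le\av{\cos\theta_x\cos\theta_y}\av{\sin\theta_u\sin\theta_v},\\
\Big\langle\prod_{i=1}^{2n}\cos\theta_{x_i}\Big\rangle&\le\sum_{\text{pairings }\pi}\ \prod_{\{i,j\}\in\pi}\av{\cos\theta_{x_i}\cos\theta_{x_j}}.
\end{align*}
\end{theorem}

Write $G(x,y)=\av{\sigma_x\cdot\sigma_y}$. By rotation invariance, Theorem \ref{t:gaussian} gives
\begin{equation}\label{e:lebowitz}
\av{(\sigma_x\cdot\sigma_y)(\sigma_u\cdot\sigma_v)}-G(x,y)G(u,v)\le\tfrac12\big(G(x,u)G(y,v)+G(x,v)G(y,u)\big).
\end{equation}
For a finite set $I$ of sites, put $S_I:=\sum_{x\in I}\sigma_x$ and $M_I:=S_I/|I|$. Summing \eqref{e:lebowitz} gives
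\begin{equation}\label{e:fourth}
\av{|M_I|^4}\le2\av{|M_I|^2}^2.
\end{equation}
A field can be represented by couplings to one extra spin without changing the law of $|M_I|$. Therefore \eqref{e:fourth} also holds with fields, and in the state $\av{\cdot}^+$.

\begin{lemma}\label{l:blocks}
\begin{itemize}
\item[(a)] If there are finite sets $I\subset\Lambda$, with $|I|$ arbitrarily large, such that $\av{|M_I|^2}_{\Lambda,\beta,0}\ge a$, then $m^*(\beta)\ge a$.
\item[(b)] If there is $X<\infty$ such that $\sum_{y\in\Lambda}\av{\sigma_x\cdot\sigma_y}_{\Lambda,\beta,0}\le X$ for all finite $\Lambda$ and $x\in\Lambda$, then $m^*(\beta)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $h>0$ and write $\av{\cdot}$ for $\av{\cdot}_{\Lambda,\beta,h}$. Expanding each factor of the density in a Fourier series writes the partition function as a sum of non-negative terms. Rotating the field on $I$ multiplies each term by a phase. Hence $\av{\exp(h\,e\cdot S_I-h\re S_I)}\le1$ for every unit vector $e$.

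Given $\eps\in(0,1)$, the average of $\exp(e\cdot z)$ over $e$ is at least $\exp((1-\eps)|z|-L_\eps)$, where $L_\eps$ depends only on $\eps$. Averaging over $e$ and applying Jensen's inequality and Theorem \ref{t:ginibre}, we get
\[
m(\beta,h)\ge\av{\re M_I}\ge(1-\eps)\av{|M_I|}-\frac{L_\eps}{h|I|}\ge(1-\eps)a-\frac{L_\eps}{h|I|}.
\]
Here we used $|M_I|\ge|M_I|^2$. Let $|I|\to\infty$, then $\eps\to0$, and then $h\to0$.

(b) Let $P(h):=\log\av{\exp(h\re S_\Lambda)}_{\Lambda,\beta,0}$. This function is convex and non-negative, and Theorem \ref{t:gaussian} gives $P(h)\le h^2|\Lambda|X/4$. Thus
\[
\av{\re M_\Lambda}_{\Lambda,\beta,h}=\frac{P'(h)}{|\Lambda|}\le\frac{P(2h)}{h|\Lambda|}\le hX.
\]
Along growing intervals $\Lambda$, the left side tends to $m(\beta,h)$, by monotonicity in the volume. Now let $h\to0$.
\end{proof}

\section{Flat decompositions}

In this section we split $J$ into flat pieces and sort the scales into two kinds. Malmquist \cite{Malm} likewise extracts a flat part from a monotone kernel, and separates scales by comparing the truncated second moment with the tail, in the study of Harnack inequalities for jump processes.

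\subsection{The flat pieces}

For $j\ge0$, let
\[
w_j:=J(2^{j+1}-1)-J(2^{j+2}-1)\ge0,\qquad b_j:=4^jw_j.
\]
Monotonicity and telescoping give
\begin{equation}\label{e:flat}
\sum_{j\ge0}w_j\ind\{n<2^{j+1}\}\le J(n)\le\sum_{j\ge0}w_j\ind\{n<2^{j+2}\}\qquad(n\ge1).
\end{equation}
For $k\ge0$, let
\[
s_k:=\sum_{j\le k}2^{j-k}b_j,\qquad t_k:=\sum_{j>k}2^{k-j}b_j,\qquad C_k:=s_k+t_k.
\]
These numbers are finite, $C_k>0$, and
\begin{equation}\label{e:recursions}
s_{k+1}=\tfrac12s_k+b_{k+1},\qquad t_k=\tfrac12(b_{k+1}+t_{k+1}),\qquad C_{k+1}\ge\tfrac12C_k.
\end{equation}
For $2^k\le n<2^{k+1}$, the bounds \eqref{e:flat} give $\Psi(n)\asymp\sum_jw_j2^j\min\{4^j,4^k\}=2^kC_k$. Consequently
\begin{equation}\label{e:Rdyadic}
R\asymp\sum_{k\ge0}\frac1{C_k}.
\end{equation}

\begin{definition}
A scale $k\ge0$ is \emph{long-range} if $t_k\ge s_k/20$, and \emph{diffusive} otherwise. A \emph{run} is a maximal interval of scales of the same kind.
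\end{definition}

\begin{lemma}\label{l:scales}
\begin{itemize}
\item[(a)] If $k$ is long-range, then $t_k\ge C_k/21$.
\item[(b)] If $k$ is diffusive, then $C_k\le2s_k$ and $s_{k+1}\le\frac35s_k$.
\item[(c)] If $p$ is the first scale of a diffusive run, then $s_p\le8b_p$ and $t_p\le b_p$.
\item[(d)] If $R<\infty$, then every diffusive run is finite.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) and the first claim of (b) are immediate. If $k$ is diffusive, then $b_{k+1}\le2t_k\le s_k/10$, and the second claim of (b) follows from \eqref{e:recursions}. In (c), if $p=0$ then $s_p=b_p$. Otherwise $p-1$ is long-range, so
\[
s_p\le10t_{p-1}+b_p=6b_p+5t_p\le6b_p+\tfrac14s_p.
\]
In either case $s_p\le8b_p$, and then $t_p\le s_p/20\le b_p$. Part (d) follows from (b) and \eqref{e:Rdyadic}.
\end{proof}

\subsection{A comparison model}

A \emph{dyadic interval of level $j$} is a set $[2^ji,2^j(i+1))\cap\Z$. Let $\Lambda_k:=[0,2^k)\cap\Z$. We write $I\sim I'$ if $I'$ is the dyadic interval of the same level immediately to the right of $I$. For intervals of level $j$, define
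\[
A_I:=\tfrac14\beta b_j|M_I|^2,\qquad B_{I,I'}:=\beta b_j\,M_I\cdot M_{I'}\quad(I\sim I').
\]
Up to an additive constant, $A_I$ couples each pair of sites in $I$ with strength $\beta w_j/2$. The term $B_{I,I'}$ couples each site of $I$ to each site of $I'$ with strength $\beta w_j$. For a dyadic interval $\Lambda$, put
\[
H_\Lambda:=A_\Lambda+2\sum_{I\subsetneq\Lambda}A_I+\sum_{I\sim I'\text{ in }\Lambda}B_{I,I'},
\]
where the sums are over dyadic intervals. We write $\av{\cdot}_H$ for the rotor model with density proportional to $e^H$, and define
\[
a_k:=\av{|M_{\Lambda_k}|^2}_{H_{\Lambda_k}}.
\]
Note that $a_0=1$. Level $j$ contributes at most $\beta w_j\ind\{|x-y|<2^{j+1}\}$ to the coupling of $x$ and $y$. By \eqref{e:flat}, all couplings in $H_\Lambda$ are at most $\beta J(|x-y|)$. So Theorem \ref{t:ginibre} gives
\begin{equation}\label{e:compare}
\av{|M_I|^2}_{\Lambda,\beta,0}\ge\av{|M_I|^2}_{H_\Lambda}\qquad\text{for all }I\subset\Lambda.
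\end{equation}

\section{Preliminary estimates for rotor networks}

We now prove the two estimates that will be used to cross diffusive runs and long-range runs, respectively.

\subsection{The free energy of a twist}\label{ss:twist}

Consider a rotor model on a finite set $V$, and fix distinct $o,o'\in V$. Let $\av{\cdot}^\varphi$ be the model conditioned on $\theta_o=0$ and $\theta_{o'}=\varphi$. Messager, Miracle-Sol\'e and Pfister \cite{MMP} proved that the right side of \eqref{e:twist} below is non-negative. We obtain a quantitative version by applying the Cauchy--Schwarz inequality in Ginibre's duplicated variables. Regev and Stephens-Davidowitz \cite{RS} used a similar device for Gaussians on lattices.

\begin{lemma}\label{l:twist}
Let $m_x:=\av{\cos\theta_x}^0$ and $u_x:=\av{\sigma_x}^\varphi$. For all $x,y\in V$,
\begin{equation}\label{e:twist}
\tfrac12\,|m_yu_x-m_xu_y|^2\le\av{\sigma_x\cdot\sigma_y}^0-\av{\sigma_x\cdot\sigma_y}^\varphi .
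\end{equation}
\end{lemma}

\begin{proof}
Take independent samples $\theta$ from $\av{\cdot}^\varphi$ and $\theta'$ from $\av{\cdot}^0$. Substitute $\theta=\alpha+\gamma$ and $\theta'=\alpha-\gamma$, where $\alpha_o=\gamma_o=0$ and $\alpha_{o'}=\gamma_{o'}=\varphi/2$. On the remaining coordinates this is a surjective endomorphism of a torus, so it preserves Haar measure. The density of $(\alpha,\gamma)$ is proportional to
\[
\exp\Big(2\sum_{\{v,v'\}}c_{vv'}\cos(\alpha_v-\alpha_{v'})\cos(\gamma_v-\gamma_{v'})\Big).
\]
Expanding the exponential writes this as a non-negative combination of products $P(\alpha)P(\gamma)$ with $P$ real. Hence $[F,F']:=\mathbb E\big[F(\alpha)\overline{F'(\gamma)}\big]$ is a positive semidefinite Hermitian form.

For $a\in\Z^V$ let $e_a(\alpha):=\exp(i\sum_va_v\alpha_v)$, and identify each vertex with its basis vector. By independence,
\[
[e_{b+a},e_{b-a}]=\av{e_a}^\varphi\av{e_b}^0\qquad(a,b\in\Z^V).
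\]
Take $F=e_{x-y}-e_{y-x}$ and $F'=e_{-x-y}$. The measure $\av{\cdot}^0$ is invariant under $\theta\mapsto-\theta$, so
\[
[F,F]=2\av{\sigma_x\cdot\sigma_y}^0-2\av{\sigma_x\cdot\sigma_y}^\varphi,\qquad
[F',F']=\av{\cos(\theta_x+\theta_y)}^0\le1,\qquad
[F,F']=m_yu_x-m_xu_y.
\]
The claim follows from $|[F,F']|^2\le[F,F]\,[F',F']$.
\end{proof}

Recall that the effective conductance between $o$ and $o'$ is
\[
\Ceff(o,o'):=\min\Big\{\sum_{\{x,y\}}c_{xy}(f_x-f_y)^2:\ f_o=0,\ f_{o'}=1\Big\}.
\]
The next proposition says that a small increase of the couplings upgrades a crude bound on correlations to a bound of spin-wave type.

\begin{prop}\label{p:upgrade}
Let $0<\Delta\le1$. Suppose that in the rotor model with couplings $(1-\Delta)c$, we have $\av{\sigma_x\cdot\sigma_y}\ge\frac12$ for all $x,y\in V$. Then, in the model with couplings $c$,
\[
1-\av{\sigma_o\cdot\sigma_{o'}}\lesssim\frac{1}{\Delta^{3/2}\,\Ceff(o,o')}\qquad\text{for all }o\ne o'.
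\]
\end{prop}

\begin{proof}
Write $\Ceff=\Ceff(o,o')$. We may assume $\Ceff\ge1$. Let $Z_\tau(\varphi)$ be the partition function with couplings $\tau c$ and with $\theta_o=0$, $\theta_{o'}=\varphi$. By Lemma \ref{l:twist}, applied with couplings $\tau c$,
\begin{equation}\label{e:derivative}
\frac{\mathrm d}{\mathrm d\tau}\log\frac{Z_\tau(0)}{Z_\tau(\varphi)}
=\sum_{\{x,y\}}c_{xy}\big(\av{\sigma_x\cdot\sigma_y}^0-\av{\sigma_x\cdot\sigma_y}^\varphi\big)
\ge\frac12\sum_{\{x,y\}}c_{xy}|m_yu_x-m_xu_y|^2\ge0.
\end{equation}

Suppose that $\tau\ge1-\Delta$. Conditioning on $\theta_{o'}=\theta_o$ is the limit $c_{oo'}\to\infty$, so Theorem \ref{t:ginibre} gives $m_x\ge\frac12$ for every $x$. The function $x\mapsto u_x/m_x$ equals $1$ at $o$ and $e^{i\varphi}$ at $o'$. Applying the definition of $\Ceff$ to its real and imaginary parts, we see that the derivative in \eqref{e:derivative} is at least
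\[
\frac1{32}\sum_{\{x,y\}}c_{xy}\Big|\frac{u_x}{m_x}-\frac{u_y}{m_y}\Big|^2\ge\frac{\Ceff}{16}(1-\cos\varphi).
\]
Since $Z_0(\varphi)=Z_0(0)$, integrating over $0\le\tau\le1$ yields
\begin{equation}\label{e:Zupper}
Z_1(\varphi)\le Z_1(0)\exp\big(-\Delta\Ceff(1-\cos\varphi)/16\big).
\end{equation}

For a bound in the other direction, let $f$ attain the minimum defining $\Ceff$, and shift $\theta$ by $\varphi f$. Jensen's inequality and the identity $\av{\sin(\theta_x-\theta_y)}^0=0$ give
\begin{equation}\label{e:Zlower}
\frac{Z_1(\varphi)}{Z_1(0)}\ge\exp\Big(\sum_{\{x,y\}}c_{xy}\av{\sigma_x\cdot\sigma_y}^0\big(\cos(\varphi(f_x-f_y))-1\big)\Big)\ge e^{-\Ceff\varphi^2/2}.
\end{equation}
In the unconditioned model, $\theta_{o'}-\theta_o$ has density proportional to $Z_1$. By \eqref{e:Zupper} and \eqref{e:Zlower},
\[
1-\av{\sigma_o\cdot\sigma_{o'}}
\le\frac{\int_{-\pi}^\pi(1-\cos\varphi)\,e^{-\Delta\Ceff(1-\cos\varphi)/16}\,\mathrm d\varphi}{\int_{-\pi}^\pi e^{-\Ceff\varphi^2/2}\,\mathrm d\varphi}
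\lesssim\frac{(\Delta\Ceff)^{-3/2}}{\Ceff^{-1/2}}.\qedhere
\]
\end{proof}

\subsection{A hierarchical infrared bound}

The next lemma combines Dyson's telescoping of block spins \cite{Dyson} with the Gaussian domination argument of \cite{FSS,FILS}. The method is classical. We include the proof because our elementary blocks have their own internal interaction.

\begin{lemma}\label{l:hierarchical}
Let $0\le p\le k\le q$ with $p<q$, and put $t_i^{(q)}:=\sum_{j=i+1}^q2^{i-j}b_j$. Then
\[
\av{|M_{\Lambda_k}|^2}_{H_{\Lambda_q}}\ge a_p-\sum_{i=p}^{k-1}\frac2{\beta t_i^{(q)}}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of level-$p$ intervals in $\Lambda_q$. By Theorem \ref{t:ginibre}, we may discard terms of $H_{\Lambda_q}$. Keep only $H_v$ for $v\in\mathcal V$, and one copy of $A_I$ for each $I\subset\Lambda_q$ of level greater than $p$. In this model $\av{|M_v|^2}\ge a_p$ for $v\in\mathcal V$, again by Theorem \ref{t:ginibre}. Define
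\[
c_{vv'}:=\tfrac12\beta4^p\sum_{j=p+1}^qw_j\,\ind\{v,v'\text{ lie in the same interval of level }j\}.
\]
The row sums of $c$ are constant. Hence there is a compactly supported finite measure $\nu$ on $\mathbb C$ such that the law of $(M_v)_{v\in\mathcal V}$ is proportional to the integrand of $Z(0)$, where
\[
Z(\xi):=\int\exp\Big(-\frac12\sum_{\{v,v'\}}c_{vv'}\big|(M_v-\xi_v)-(M_{v'}-\xi_{v'})\big|^2\Big)\prod_{v}\nu(\mathrm dM_v),\qquad \xi\in\mathbb C^{\mathcal V}.
\]

We claim that $Z(\xi)\le Z(0)$. Label each $v$ by the binary digits $p,\dots,q-1$ of its sites. Let $\vartheta$ flip digit $i$. This map preserves $c$. For $v,v'$ whose $i$th digit is $0$,
\[
c_{v,\vartheta v'}=\tfrac12\beta4^p\sum_{j=i+1}^qw_j\,\ind\{v,v'\text{ lie in the same interval of level }j\},
\]
and this matrix is positive semidefinite. Expand the exponential of the cross term $\sum c_{v,\vartheta v'}(M_v-\xi_v)\cdot(M_{\vartheta v'}-\xi_{\vartheta v'})$ and apply the Cauchy--Schwarz inequality. This gives $Z(\xi)^2\le Z(\xi^0)Z(\xi^1)$, where $\xi^\epsilon$ is the $\vartheta$-invariant function that agrees with $\xi$ wherever digit $i$ equals $\epsilon$. The operation preserves invariance under the other flips. Performing it once for each digit bounds $Z(\xi)$ by the value of $Z$ at a constant function, which is $Z(0)$.

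Let $L$ be the Laplacian $(Lf)_v=\sum_{v'}c_{vv'}(f_v-f_{v'})$. Suppose $Lf=\lambda f$, with $f$ real and $\lambda>0$. Expanding $Z(\xi)\le Z(0)$ to second order along real and imaginary multiples of $f$ gives
\[
\Big\langle\Big|\sum_vf_vM_v\Big|^2\Big\rangle\le\frac2\lambda\sum_vf_v^2.
\]
Let $I$ have level $i+1$, where $p\le i<q$, and let $I',I''$ be its halves. Take $f=2^{p-i}$ on $I'$, $f=-2^{p-i}$ on $I''$, and $f=0$ elsewhere. Then $\sum_vf_v^2=2^{1+p-i}$ and $\lambda=\frac12\beta2^{p-i}t_i^{(q)}$. Therefore
\[
\av{|M_{I'}-M_{I''}|^2}\le\frac8{\beta t_i^{(q)}}.
\]
The lemma follows by induction on the level, using $|M_I|^2=\frac12(|M_{I'}|^2+|M_{I''}|^2)-\frac14|M_{I'}-M_{I''}|^2$.
\end{proof}

\section{Proof of the positive result and the example}

In this section we show that $m^*(\beta)\ge1-KR/\beta$, and verify Example \ref{ex:steps}.

\subsection{Crossing a diffusive run}

\begin{prop}\label{p:wire}
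There is an absolute constant $K_0$ with the following property. If $\{p,\dots,q-1\}$ is a diffusive run, $a_p\ge\frac34$ and $\beta s_{q-1}\ge K_0$, then
\[
a_q\ge a_p-\frac K{\beta s_{q-1}}.
\]
\end{prop}

\begin{proof}
Call the level-$p$ intervals in $\Lambda_q$ \emph{segments}. By Theorem \ref{t:ginibre}, $a_q\ge\av{|M_{\Lambda_q}|^2}_W$, where
\[
W:=\sum_{\text{segments }v}(H_v+A_v)+\sum_{j=p}^{q-1}\ \sum_{\substack{I\sim I'\text{ in }\Lambda_q\\ \text{of level }j}}B_{I,I'}.
\]
We will use repeatedly that $s_p,\dots,s_{q-1}$ decrease geometrically, by Lemma \ref{l:scales}(b).

\medskip\noindent\emph{Step 1: the moduli.} Let $\rho_v:=|M_v|$ and $\gamma:=\beta b_p/4$, so that $A_v=\gamma\rho_v^2$. Lemma \ref{l:scales}(c) gives $\gamma\ge\beta s_p/32$. By Jensen's inequality and Theorem \ref{t:ginibre},
\[
\av{e^{-\gamma\rho_v^2}}_W=\Big(\av{e^{\gamma\rho_v^2}}_{W-A_v}\Big)^{-1}\le e^{-\gamma a_p}.
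\]
So for $x\ge0$, the event $\{\rho_v^2\le a_p-x\}$ has probability at most $e^{-\gamma x}$. Since $\rho_v\rho_{v'}\ge\min\{\rho_v^2,\rho_{v'}^2\}$, it follows that
\begin{equation}\label{e:moduli}
\av{\rho_v\rho_{v'}}_W\ge a_p-\frac2\gamma\ge a_p-\frac{64}{\beta s_{q-1}}.
\end{equation}
Let $\mathcal G$ be the event that $\rho_v^2\ge\frac12$ for every segment $v$. As $(5/3)^2>2$, the number of segments satisfies $2^{q-p}\le2(s_p/s_{q-1})^2$. Hence
\begin{equation}\label{e:good}
\av{\ind_{\mathcal G^c}}_W\le2\Big(\frac{s_p}{s_{q-1}}\Big)^2e^{-\beta s_p/128}\lesssim\frac1{(\beta s_{q-1})^2}.
\end{equation}

Each $H_v+A_v$ is invariant under a common rotation of the spins in $v$. So, conditionally on all the moduli, the directions $M_v/\rho_v$ form a rotor model on the set of segments. On $\mathcal G$, its couplings are at least
\[
c_{vv'}:=\frac\beta2\sum_{j=p}^{q-1}4^{p-j}b_j\,\ind\{v,v'\text{ lie in adjacent intervals of level }j\}.
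\]

\medskip\noindent\emph{Step 2: conductances.} Let $\Lambda\subset\Lambda_q$ have level $k$, with $p<k\le q$, and restrict the network $c$ to the segments in $\Lambda$. We claim that in this restricted network
\begin{equation}\label{e:conductance}
\Ceff(v,v')\gtrsim\beta s_{k-1}\qquad\text{for all }v\ne v'.
\end{equation}
Let $f$ be a real function on these segments. Let $\mathcal E:=\sum_{\{v,v'\}}c_{vv'}(f_v-f_{v'})^2$, and let $f_I$ be the average of $f$ over the segments in $I$. By Jensen's inequality,
\[
\mathcal E\ge\frac\beta2\sum_{j=p}^{k-1}b_jD_j,\qquad\text{where}\quad D_j:=\sum_{\substack{I\sim I'\text{ in }\Lambda\\\text{of level }j}}(f_I-f_{I'})^2.
\]
Let $I',I''$ be the halves of an interval of level $i+1$ in $\Lambda$, where $p\le i<k$. That interval consists of $2^{i+1-j}$ intervals of level $j$, so $(f_{I'}-f_{I''})^2\le2^{i+1-j}D_j$ for $p\le j\le i$. Also, $s_p\le8b_p$ implies $\sum_{j=p}^i2^{j-i}b_j\ge s_i/8$. Together these give
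\[
(f_{I'}-f_{I''})^2\le\frac{32\,\mathcal E}{\beta s_i}.
\]
Summing along the dyadic ancestors of a segment $v$,
\[
|f_v-f_\Lambda|\lesssim\sum_{i=p}^{k-1}\Big(\frac{\mathcal E}{\beta s_i}\Big)^{1/2}\lesssim\Big(\frac{\mathcal E}{\beta s_{k-1}}\Big)^{1/2},
\]
which proves \eqref{e:conductance}.

\medskip\noindent\emph{Step 3: the directions.} Put $\tau_p:=\frac12$ and $\tau_k:=\tau_{k-1}+(\beta s_{k-1})^{-1/2}$ for $p<k\le q$. If $K_0$ is large, then $\tau_q\le\frac34$. We show by induction on $k\in\{p,\dots,q\}$ that, in the rotor model with couplings $\tau_kc$ restricted to an interval of level $k$,
\begin{equation}\label{e:induction}
1-\av{\sigma_v\cdot\sigma_{v'}}\le\frac1{18}\qquad\text{for all segments }v,v'\text{ in the interval}.
\end{equation}
For $k=p$ there is only one segment, and nothing to prove.

Let $\Lambda$ have level $k>p$, and first use the couplings $\tau_{k-1}c$ on $\Lambda$. By the induction hypothesis and Theorem \ref{t:ginibre}, the bound \eqref{e:induction} holds for pairs in the same half of $\Lambda$. It also holds for the two segments that meet at the midpoint of $\Lambda$, if $K_0$ is large. Indeed, their coupling is at least $\beta b_p/4\ge K_0/32$, and we can compare with the model containing this bond alone. The quantity $(1-\av{\sigma_v\cdot\sigma_{v'}})^{1/2}$ is a multiple of the $L^2$ distance between $\sigma_v$ and $\sigma_{v'}$. So the triangle inequality gives $1-\av{\sigma_v\cdot\sigma_{v'}}\le\frac9{18}=\frac12$ for all pairs in $\Lambda$.

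Now apply Proposition \ref{p:upgrade} to the couplings $\tau_kc$ with $\Delta=\tau_k-\tau_{k-1}$. Its hypothesis holds because $(1-\Delta)\tau_k\ge\tau_{k-1}$. With \eqref{e:conductance}, it gives
\[
1-\av{\sigma_v\cdot\sigma_{v'}}\lesssim(\beta s_{k-1})^{-1/4}\le K_0^{-1/4}.
\]
The implicit constant does not depend on $K_0$, so \eqref{e:induction} follows once $K_0$ is large enough.

Finally, apply Proposition \ref{p:upgrade} once more, to the couplings $c$ on $\Lambda_q$ with $\Delta=\frac14$. This is allowed since $\tau_q\le\frac34$. In the model with couplings $c$, we obtain
\begin{equation}\label{e:directions}
1-\av{\sigma_v\cdot\sigma_{v'}}\lesssim\frac1{\beta s_{q-1}}\qquad\text{for all segments }v,v'.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} On $\mathcal G$, Theorem \ref{t:ginibre} transfers \eqref{e:directions} to the conditional law of the directions. Combining this with \eqref{e:moduli}, \eqref{e:good} and $\rho_v\le1$, we get $\av{M_v\cdot M_{v'}}_W\ge a_p-K/(\beta s_{q-1})$ for all segments $v,v'$. Averaging over $v$ and $v'$ completes the proof.
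\end{proof}

\subsection{Long-range order}

\begin{prop}\label{p:positive}
For all $\beta>0$, we have $m^*(\beta)\ge1-KR/\beta$.
\end{prop}

\begin{proof}
Let $\eps:=\sum_k1/(\beta C_k)$, so that $\eps\asymp R/\beta$ by \eqref{e:Rdyadic}. We may assume that $\eps$ is smaller than a suitable absolute constant, since otherwise the claim is trivial. We show by induction over the runs that, whenever $p$ is the first scale of a run,
\begin{equation}\label{e:runs}
a_p\ge1-K_1\sum_{k<p}\frac1{\beta C_k}\ge\frac34,
\end{equation}
where $K_1$ is absolute. This is clear for $p=0$. Suppose it holds for $p$, and that the run starting at $p$ is the finite set $\{p,\dots,q-1\}$.

If the run is diffusive, then $\beta s_{q-1}\ge\beta C_{q-1}/2\ge1/(2\eps)\ge K_0$. Proposition \ref{p:wire} gives $a_q\ge a_p-K/(\beta C_{q-1})$.

If the run is long-range, then $q$ starts a diffusive run, so $t_q\le b_q$ by Lemma \ref{l:scales}(c). For $p\le i<q$, it follows that
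\[
t_i=t_i^{(q)}+2^{i-q}t_q\le2t_i^{(q)},
\]
and hence $t_i^{(q)}\ge C_i/42$. Lemma \ref{l:hierarchical} with $k=q$ gives $a_q\ge a_p-84\sum_{i=p}^{q-1}1/(\beta C_i)$. This proves \eqref{e:runs}.

If there are infinitely many runs, the proposition follows from \eqref{e:runs}, \eqref{e:compare} and Lemma \ref{l:blocks}(a). Otherwise the last run is infinite, and it is long-range by Lemma \ref{l:scales}(d). Let $p$ be its first scale, and fix $k\ge p$. For all large $q$, we have $t_i^{(q)}\ge t_i/2\ge C_i/42$ for $p\le i<k$. So Lemma \ref{l:hierarchical} and \eqref{e:compare} give $\av{|M_{\Lambda_k}|^2}_{\Lambda_q,\beta,0}\ge1-K\eps$. As $k$ is arbitrary, Lemma \ref{l:blocks}(a) applies again.
\end{proof}

\subsection{Calculations for Example \ref{ex:steps}}\label{ss:example}

In this example $b_{i^2}=i^22^i$ for $i\ge1$, and all other $b_j$ vanish. For $0\le r\le2i$,
\[
C_{i^2+r}\ge i^2(2^{i-r}+2^{r-i}).
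\]
Thus $\sum_{r=0}^{2i}1/C_{i^2+r}\lesssim i^{-2}$, and $R(J)<\infty$. On the other hand $t_{i^2}\asymp i^22^{-i}$, so the hierarchical bound of Lemma \ref{l:hierarchical} gives nothing on its own.

Let $\tilde J\le J$ be log-convex and not identically zero. Being summable, it is non-increasing. Put $\ell_i:=2^{i^2+1}$ and $y_i:=i^22^i4^{-i^2}$. For $i\ge2$ we have $J(\ell_{i-1})\lesssim y_i$ and $J(\ell_i)\lesssim2^{-i}y_i$. Log-convexity then gives
\[
\tilde J(n)\lesssim y_i\,2^{-i(n-\ell_{i-1})/\ell_i}\quad(\ell_{i-1}\le n\le\ell_i),
\qquad\text{so}\qquad\sum_{\ell_{i-1}\le n<\ell_i}\tilde J(n)\lesssim\frac{y_i\ell_i}i.
\]
Hence the function $\tilde\Psi$ associated with $\tilde J$ satisfies $\tilde\Psi(n)\lesssim2^k\sum_{l\ge1}l\,2^l\,2^{-|k-l^2|}$ for $2^k\le n<2^{k+1}$. At $k=i^2+i$ this is at most $K2^ki$, so these values of $n$ contribute at least $1/(Ki)$ to $R(\tilde J)$. Therefore $R(\tilde J)=\infty$, and $\tilde J$ is recurrent.

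\section{Negative results}

It remains to show that there is no magnetization when $\beta$ is a small multiple of $R$. In this section $\av{\cdot}$ denotes the state $\av{\cdot}^+$. Define
\[
G(n):=\av{\sigma_0\cdot\sigma_n}\ge0,\qquad f_k:=\av{|M_{\Lambda_k}|^2},\qquad\chi_k:=\sum_{|n|<2^k}G(n).
\]
Then $f_0=1$ and $f_k\ge m^*(\beta)^2$. For $I\sim I'$ of level $k$, translation invariance gives
\begin{equation}\label{e:increment}
f_k-f_{k+1}=\tfrac14\av{|M_I-M_{I'}|^2}\ge0.
\end{equation}
Since $2^kf_k=\sum_{|n|<2^k}(1-2^{-k}|n|)G(n)$, we also have
\begin{equation}\label{e:chi}
2^kf_k\le\chi_k\le2^{k+2}f_{k+1}\le2^{k+2}f_k.
\end{equation}

\subsection{A Mermin--Wagner estimate at one scale}

The cost of rotating a block of level $k$ is measured by
\[
E_k:=6\beta\,2^k\sum_{n\ge1}J(n)G(n)\min\{1,4^{-k}n^2\}.
\]
By \eqref{e:flat} and \eqref{e:chi}, $E_k\lesssim\beta\sum_j2^{-|j-k|}b_jf_j$. Since $f_j$ is non-increasing, this gives
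\begin{equation}\label{e:ek}
E_k\lesssim e_k:=\beta(\tilde s_k+t_kf_k),\qquad\text{where}\quad\tilde s_k:=\sum_{j\le k}2^{j-k}b_jf_j.
\end{equation}

\begin{lemma}\label{l:ward}
Let $M=M_{\Lambda_k}$ and $M'=M_{\Lambda_k+d}$, where $d\ge2^{k+1}$. Then
\begin{equation}\label{e:ward}
\av{M\cdot M'}\le\sqrt{2E_k}\,f_k\qquad\text{and}\qquad f_k-f_{k+1}\ge\frac{f_k}{64(1+E_k)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(x):=\max\{0,\,1-2^{-k}\operatorname{dist}(x,\Lambda_k)\}$ and $D:=\sum_xu(x)\,\partial/\partial\theta_x$. Note that
\[
\sum_x(u(x+n)-u(x))^2\le6\cdot2^k\min\{1,4^{-k}n^2\}.
\]
In a finite volume with density proportional to $e^{\mathcal H}$, integration by parts gives $\av{DF}=-\av{F\,D\mathcal H}$ and $\av{(D\mathcal H)^2}=-\av{D^2\mathcal H}$. Apply the Cauchy--Schwarz inequality, and let $\Lambda\uparrow\Z$ and then $h\downarrow0$. This yields Mermin's inequality \cite{Mermin}: for every smooth real function $F$ of finitely many spins,
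\begin{equation}\label{e:mermin}
\av{DF}^2\le\av{F^2}\,\beta\sum_{x<y}J(y-x)G(y-x)(u(x)-u(y))^2\le\av{F^2}E_k.
\end{equation}

We have $DM=iM$ and $DM'=0$. For $F=\im(M\overline{M'})$, we get $DF=M\cdot M'$, while $\av{F^2}\le\av{|M|^4}\le2f_k^2$ by \eqref{e:fourth}. This proves the first inequality.

For the second, take $d=2^{k+1}$ and $F=\im(M\overline{M'})/(|M|^2+\eps)^{1/2}$. Then $|F|\le|M-M'|$. Since $D|M|^2=0$, we have $DF=M\cdot M'/(|M|^2+\eps)^{1/2}$. As $\eps\to0$, this converges boundedly to a limit which is at least $|M|-|M-M'|$. So \eqref{e:mermin} gives
\[
\av{|M|}\le\big(1+\sqrt{E_k}\big)\av{|M-M'|^2}^{1/2}.
\]
By \eqref{e:increment} and the triangle inequality, $\av{|M-M'|^2}\le16(f_k-f_{k+1})$. By H\"older's inequality and \eqref{e:fourth}, $\av{|M|}^2\ge f_k^3/\av{|M|^4}\ge f_k/2$. Combining these three estimates gives the claim.
\end{proof}

\subsection{A finite-size criterion for disorder}

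\begin{lemma}\label{l:criterion}
There is an absolute constant $\eta\in(0,1]$ such that, if $e_k\le\eta$ for some $k$, then $m^*(\beta)=0$.
\end{lemma}

\begin{proof}
Suppose $e_k\le\eta\le1$. Let $J'(n):=J(n)\ind\{n\le2^k\}$, and mark with a prime the quantities defined from $J'$. By Theorem \ref{t:ginibre}, $G'\le G$. Hence
\[
E'_\ell\le2^{k-\ell}E_k\lesssim2^{k-\ell}\qquad\text{for }\ell\ge k.
\]
Apply the first inequality of \eqref{e:ward} to $J'$ at level $\ell$. Its left side equals $2^{-\ell}\sum_{|r|<2^\ell}(1-2^{-\ell}|r|)G'(d+r)$. Summing over $d\in\{2\cdot2^\ell,3\cdot2^\ell,4\cdot2^\ell\}$ and using \eqref{e:chi}, we get
\[
\sum_{2^{\ell+1}\le n\le2^{\ell+2}}G'(n)\le3\sqrt{2E'_\ell}\;2^\ell f'_\ell\le3\sqrt{2E'_\ell}\;\chi'_{\ell+1}.
\]
Thus $\chi'_{\ell+2}\le\big(1+9\sqrt{E'_\ell}\big)\chi'_{\ell+1}$. Since $\sum_{\ell\ge k}\sqrt{E'_\ell}\lesssim1$, the truncated model has finite susceptibility:
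\[
\chi':=\sum_{n\in\Z}G'(n)\lesssim\chi'_{k+1}\le\chi_{k+1}\lesssim2^kf_k.
\]

Now we restore the long bonds. Let $\lambda:=\sum_{n>2^k}J(n)$. By \eqref{e:flat}, $2^k\lambda\lesssim b_{k-1}+b_k+t_k$, where $b_{-1}:=0$. So $\beta\lambda\chi'\lesssim e_k$, and we can choose $\eta$ so that $\beta\lambda\chi'\le\frac12$.

We finish with a differential inequality as in \cite{Aiz}. Fix a finite $\Lambda$. For $0\le\tau\le1$, consider the zero-field model on $\Lambda$ with couplings $\beta(J'+\tau(J-J'))$, and let $X(\tau)$ be the maximum over $x\in\Lambda$ of $\sum_y\av{\sigma_x\cdot\sigma_y}$ in this model. Theorem \ref{t:ginibre} gives $X(0)\le\chi'$. Differentiating in $\tau$ and using \eqref{e:lebowitz}, we obtain
\[
X(\tau)\le\chi'+\beta\lambda\int_0^\tau X(\tau')^2\,\mathrm d\tau'.
\]
Hence $X(1)\le\chi'/(1-\beta\lambda\chi')\le2\chi'$, uniformly in $\Lambda$. Lemma \ref{l:blocks}(b) gives $m^*(\beta)=0$.
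\end{proof}

\subsection{The lower bound on \texorpdfstring{$\beta_c$}{the critical point}}

\begin{prop}\label{p:negative}
If $m^*(\beta)>0$, then $R\lesssim\beta$.
\end{prop}

\begin{proof}
By Lemma \ref{l:criterion}, $e_k>\eta$ for every $k$. So \eqref{e:ek} and \eqref{e:ward} provide an absolute constant $\kappa>0$ such that
\begin{equation}\label{e:decay}
0<f_{k+1}\le f_k\Big(1-\frac\kappa{e_k}\Big)\qquad\text{for all }k\ge0.
\end{equation}
In view of \eqref{e:Rdyadic}, we must show that $\sum_k1/(\beta C_k)\lesssim1$. Call $k$ \emph{exceptional} if $\tilde s_k\ge20C_kf_k$. The scale $0$ is not exceptional.

If $k$ is not exceptional, then $e_k\le21\beta C_kf_k$, and \eqref{e:decay} gives $1/(\beta C_k)\lesssim f_k-f_{k+1}$. These terms have a bounded sum.

Now suppose that $p,\dots,r$ are exceptional and $p-1$ is not. For $p\le k\le r$, \eqref{e:recursions} gives $C_k\ge2^{p-1-k}C_{p-1}$, and so
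\[
\tilde s_k\le2^{p-1-k}\tilde s_{p-1}+s_kf_{p-1}\le21C_kf_{p-1}.
\]
For the same values of $k$, since $b_{k+1}\le2t_k\le2C_k$,
\[
\tilde s_{k+1}=\tfrac12\tilde s_k+b_{k+1}f_{k+1}\le\tfrac12\tilde s_k+2C_kf_k\le\tfrac35\tilde s_k.
\]
Finally, $e_r\le2\beta\tilde s_r$. These three facts give
\[
\sum_{k=p}^r\frac1{\beta C_k}\le\sum_{k=p}^r\frac{21f_{p-1}}{\beta\tilde s_k}\lesssim\frac{f_{p-1}}{\beta\tilde s_r}\lesssim\frac{f_{p-1}}{e_r}\lesssim f_{p-1}-f_{r+1}.
\]
The last step uses $f_{r+1}\le f_{p-1}(1-\kappa/e_r)$, which follows from \eqref{e:decay}. The right side is the sum of the decrements $f_k-f_{k+1}$ over $p-1\le k\le r$. These ranges are disjoint for distinct maximal intervals of exceptional scales. (If such an interval is infinite, let $r\to\infty$.) So the exceptional terms also have a bounded sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Propositions \ref{p:positive} and \ref{p:negative} show that $\beta_c\asymp R$ and that $1-m^*(\beta)\lesssim\min\{1,R/\beta\}$. It remains to bound $1-m^*(\beta)$ from below. If $R=\infty$, then $m^*\equiv0$ and there is nothing to prove.

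Otherwise, choose an absolute constant $K_2$ such that $\beta\ge K_2R$ implies both $m^*(\beta)\ge\frac12$ and $\beta C_k\ge1$ for all $k$. For such $\beta$ we have $f_k\ge\frac14$ and $e_k\le\beta C_k$. Then \eqref{e:ek} and \eqref{e:ward} give $f_k-f_{k+1}\gtrsim1/(\beta C_k)$, and therefore
\[
2(1-m^*(\beta))\ge1-m^*(\beta)^2\ge\sum_{k\ge0}(f_k-f_{k+1})\gtrsim\frac R\beta.
\]
For $\beta<K_2R$, monotonicity in $\beta$ gives $1-m^*(\beta)\ge1-m^*(K_2R)\gtrsim1$.
\end{proof}

\end{document}
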